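\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\p}{\partial}
\newcommand{\pinf}{\partial_{\infty}}
\newcommand{\Hc}{H_{\rm cyl}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator\dv{div}
\DeclareMathOperator\Ric{Ric}
\DeclareMathOperator\Hess{Hess}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\tr{tr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The sharp growth condition for asymptotic Dirichlet problems]{The sharp growth condition for asymptotic Dirichlet problems in warped products}
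\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the asymptotic Dirichlet problem for Killing graphs of prescribed mean curvature in $M\times_\varrho\R$ with no lower bound on the curvature of the Cartan-Hadamard manifold $M$. If $K_M\le-1$ and $\varrho$ is convex and attains its minimum, the only growth assumption is $\int^\infty e^{-r}\log\log V(r)\,dr<\infty$, where $V(r)$ is the $\varrho$-weighted volume of a ball. We show by examples that this condition is sharp. In particular, for minimal graphs and for harmonic functions the known sufficient bound $K_M\ge-e^{2r}/r^{2+\ve}$ can be relaxed to $K_M\ge-\exp(e^r/r^{1+\ve})$, but not to $K_M\ge-\exp(e^r/r)$. We also treat curvature upper bounds tending to $0$, and obtain a theorem that contains the solvability theorems of Casteras, Heinonen, Holopainen and Lira.
\end{abstract}

\maketitle
\tableofcontents

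\section{Introduction}

Let $(M,g)$ be a Cartan-Hadamard manifold of dimension $n\ge2$ and let $\varrho$ be a positive smooth function on $M$. The warped product $M\times_\varrho\R$ carries the metric $g+\varrho^2dt^2$ and the Killing field $\p_t$. The Killing graph $\{(x,u(x))\}$ of a function $u$ has mean curvature $H(x)$ exactly when
\[
\Q[u]:=\frac1\varrho\dv\Big(\varrho\,\frac{\nabla u}{W}\Big)=nH,\qquad W=\sqrt{\varrho^{-2}+|\nabla u|^2}.
\]
Let $\bar M=M\cup\pinf M$ be the compactification of $M$ in the cone topology. Given $\varphi\in C(\pinf M)$, the asymptotic Dirichlet problem asks for $u\in C^2(M)\cap C(\bar M)$ with
\begin{equation}\label{ADP}
\Q[u]=nH\ \text{ in }M,\qquad u|\pinf M=\varphi .
\end{equation}
For $\varrho\equiv1$ and $H=0$ this is the problem for the minimal graph equation.

Killing graphs over bounded domains were constructed by Dajczer, Hinojosa and de Lira \cite{DHL}. Dajczer, de Lira and Ripoll \cite{DLR} solved \eqref{ADP} in $\HH^{n+1}=\HH^n\times_{\cosh r}\R$ when $\sup|H|<1$. The work closest to ours is that of Casteras, Heinonen, Holopainen and Lira \cite{CHHL}. They solved \eqref{ADP} under two-sided curvature bounds, whose model cases are
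\begin{equation}\label{old}
-\frac{e^{2r}}{r^{2+\ve}}\le K_M\le-1\qquad\text{and}\qquad -r^{2(\phi-2)-\ve}\le K_M\le-\frac{\phi(\phi-1)}{r^2},\quad\phi>1 .
\end{equation}
Here $r$ is the distance to a fixed point. They also assume that $\varrho$ is convex, that $|\nabla\varrho|$ is controlled by $\p_r\varrho$, and that $H$ satisfies suitable bounds.

The lower bounds in \eqref{old} have their origin in the theory of harmonic functions. The pinched case was settled by Anderson \cite{And} and Sullivan \cite{Su}, with another proof by Anderson and Schoen \cite{AS}. Borb\'ely \cite{Bo1} and Hsu \cite{Hsu} allowed exponential growth of $|K_M|$, and Holopainen and V\"ah\"akangas \cite{HV} reached \eqref{old}. For minimal graphs see \cite{RT,CHR1} and the survey \cite{He}. Other results trade the lower bound for rotational symmetry, pointwise pinching, a divergent upper bound, or an assumption of convexity at infinity; see \cite{He,CHR2} and, for the mean curvature flow of Killing graphs, \cite{FLS}.

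The bound $K_M\le-1$ alone is not enough. This was shown by Ancona \cite{An} and Borb\'ely \cite{Bo2} for the Laplacian, and by Holopainen and Ripoll \cite{HR} for minimal graphs. As Casteras, Holopainen and Ripoll point out in the introduction of \cite{CHR2}, the curvature in Borb\'ely's example tends to $-\infty$ faster than $-\exp(\frac12e^{2r})$, whereas the positive results allow only exponential growth. In this paper we close that gap, and we also find the corresponding threshold for the growth of $\varrho$.

As in \cite{AS,HV,CHHL}, our barriers are sums of a radial function and a smoothed angular function. In those papers the smoothing at $x$ is an average over a small ball around $x$, so the curvature near $x$ enters the estimates. We use instead an $L^p$ norm, a familiar substitute for a maximum, of functions built from $d(x,q)-r(x)$, where $q$ ranges over a ball that may lie far behind $x$. Since $\Hess(d(\cdot,q)-r)\ge-\Hess r$, the resulting error is absorbed by the radial part of the barrier, however large $\Hess r$ may be. The only cost is that $p$ must be comparable to the logarithm of the volume of that ball.

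We shall use the non-divergence form
\begin{equation}\label{nondiv}
W\Q[u]=\tr(\Pi\Hess u)+(2-S^2)\ang{\nabla\log\varrho,\nabla u},
\end{equation}
where $\Pi=I-W^{-2}\nabla u\otimes\nabla u$ and $S=|\nabla u|/W$. It shows that $u-v$ has no local maximum at a point where $\Q[v]<\Q[u]$. We call this fact \emph{comparison}. Note also that $\Q[-u]=-\Q[u]$.

\section{Main results}

Fix $o\in M$, and write $r=d(o,\cdot)$ and $B_t=B(o,t)$. Throughout the paper $H$ is smooth, and
\[
\p_r\varrho\ge0,\qquad \varrho(o)=1 .
\]
The inequality is also assumed in \cite{CHHL}. For convex $\varrho$ it says that $o$ is a minimum point. The equality is a normalization. We put
\[
\Hc=\frac1n\big(\Delta r+\p_r\log\varrho\big),\qquad V(t)=\int_{B_t}\varrho .
\]
Thus $\Hc$ is the mean curvature of the Killing cylinders over the spheres $\p B_t$. The letters $C,c$ denote positive constants that may change from line to line.

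If $\Q[u]=nH$ has any entire solution, the divergence theorem gives the \emph{flux condition}
\begin{equation}\label{flux}
\Big|\int_E nH\varrho\Big|<P_\varrho(E):=\int_{\p^*E}\varrho
\end{equation}
for all bounded sets $E$ of finite perimeter and positive volume. For Euclidean domains this is the condition of Giusti \cite{Gi}. By the same theorem, \eqref{flux} holds if $|H|<\Hc$ in $M\setminus\{o\}$, or if $\Q[v]\le-n|H|$ in $M\setminus\{o\}$ for some $C^2$ function $v$.

\begin{thm}\label{main}
Suppose that the radial sectional curvatures of $M$ are at most $-1$ outside a compact set, that $\varrho$ is convex, and that
\begin{equation}\label{growth}
\int^\infty e^{-t}\log\log V(t)\,dt<\infty .
\end{equation}
Suppose also that, outside a compact set,
\begin{equation}\label{Hsimple}
|H|\le\min\{\sigma,\varrho\,w_0(r)\}\,\Hc
\end{equation}
for a constant $\sigma<1$ and a continuous, nonincreasing, integrable function $w_0$. Then \eqref{ADP} has a unique solution for every $\varphi\in C(\pinf M)$ if and only if \eqref{flux} holds.
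\end{thm}

Nothing is assumed about the direction of $\nabla\varrho$ beyond $\p_r\varrho\ge0$. If $\varrho\ge r^{1+\ve}$ for large $r$, then \eqref{Hsimple} only asks that $\limsup|H|/\Hc<1$. If $\varrho\equiv1$, Bishop's inequality shows that \eqref{growth} holds when $\Ric_M\ge-e^{h(r)}$ outside a compact set, with $h\ge0$ nondecreasing and $\int^\infty e^{-t}h(t)\,dt<\infty$.

The next theorem shows that the growth condition cannot be weakened.

\begin{thm}\label{sharp}
Let $h$ be a smooth increasing function with $h'(t)\to\infty$ and $\int^\infty e^{-t}h(t)\,dt=\infty$.
\begin{enumerate}
\item[(i)] There is a smooth convex function $\varrho$ on $\HH^2$, with minimum $\varrho(o)=1$ and with $\log\log V(t)\le h(t)$ for large $t$, such that \eqref{ADP} with $H=0$ has no solution for some $\varphi\in C(\pinf\HH^2)$.
\item[(ii)] For every $n\ge3$ there is an $n$-dimensional Cartan-Hadamard manifold with $K\le-1$ everywhere and $K\ge-e^{h(r)}$ outside a compact set, on which the asymptotic Dirichlet problems for the minimal graph equation and for the Laplace equation have no solution for some continuous data.
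\end{enumerate}
\end{thm}

Theorem \ref{main} follows from a result for variable upper bounds. Suppose that the radial sectional curvatures of $M$ are at most $-a(r)^2$, where $a\ge0$ is smooth and bounded. Let $f$ solve $f''=a^2f$, $f(0)=0$, $f'(0)=1$. By Hessian comparison,
\begin{equation}\label{hess}
\Hess r\ge\frac{f'}{f}\,(g-dr^2),\qquad \frac1r\le\frac{f'}f\le\Delta r\le n\Hc .
\end{equation}
Here and below, a function of one variable written without its argument is evaluated at $r$. Put
\[
\ell(t)=\max_{0<s\le t}\frac{f(s)}{f'(s)} .
\]
This function is nondecreasing, and it is $1$-Lipschitz because $(f/f')'\le1$.

A \emph{gauge} is a positive, nonincreasing, integrable function $w\in C^1([0,\infty))$ such that $-w'\le\beta w/\ell$ for some $\beta\in(0,1)$ and all large $t$. Given a gauge $w$, define $R(t)$ by
\[
f(R(t))=1/w(t).
\]
The function $wf^\beta$ is eventually nondecreasing, so $1/f=o(w)$. Hence $R(t)<t$ for large $t$. Also $1/f$ is integrable at infinity, so $f'\to\infty$.

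\begin{thm}\label{general}
Let $w\le\mu$ be gauges, and write $R=R(r)$. Suppose that, outside a compact set,
\begin{equation}\label{Hgen}
|H|\le\Big(1-\frac w\mu\Big)\frac{\varrho\mu}{\sqrt{1+\varrho^2\mu^2}}\,\Hc .
\end{equation}
Suppose also that one of the following holds.
\begin{enumerate}
\item[(a)] For large $r$, $\ |\nabla\log\varrho|\le Cwf\Hc\ $ and $\ f'(R)\log\vol B_R\le Cwff'$.
\item[(b)] The function $\varrho$ is convex and, for large $r$, $\ f(R)^2f'(R)\log V(R+1)\le Cwff'$.
\end{enumerate}
Then \eqref{ADP} has a unique solution for every $\varphi\in C(\pinf M)$ if and only if \eqref{flux} holds.
\end{thm}

\begin{cor}\label{poly}
Let $\phi>1$, $\delta>0$ and $\sigma<1$. Suppose that for large $r$ we have $a(r)^2\ge\phi(\phi-1)/r^2$ and
\[
|\nabla\log\varrho|\le r^{-1-\delta}f\Hc,\qquad |H|\le\min\{\sigma,\varrho\,r^{-1-\delta}\}\,\Hc .
\]
Suppose also that one of the following holds for large $t$:
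\begin{enumerate}
\item[(i)] $\log\vol B_t\le t^{-1-\delta}f(t)$;
\item[(ii)] $a(t)^2=\phi(\phi-1)/t^2$ and $\log\vol B_t\le t^{(2\phi-1)(\phi-1)-\delta}$.
\end{enumerate}
Then the conclusion of Theorem \ref{general} holds.
\end{cor}

Case (i) contains Theorems 2.3 and 2.4 of \cite{CHHL} (for smooth $H$), without the convexity of $\varrho$; see Remark \ref{contains}. Case (ii) raises the exponent $2(\phi-2)$ in \eqref{old} to $2(\phi-2)+4(\phi-1)^2$. We do not know whether this exponent is optimal.

The same barriers give the strict convexity (SC) condition of Ripoll and Telichevesky \cite{RT}. It requires, for each $\xi\in\pinf M$ and each neighbourhood $U$ of $\xi$ in $\pinf M$, a $C^2$ open set $\Omega\subset M$ such that $\xi\in\operatorname{int}\pinf\Omega\subset U$ and $M\setminus\Omega$ is convex.

\begin{cor}\label{SC}
Suppose that the hypotheses of Theorem \ref{main}, Theorem \ref{general} or Corollary \ref{poly} hold with $\varrho\equiv1$ and $H=0$. Then $M$ satisfies the SC condition, and the asymptotic Dirichlet problem for the Laplacian is solvable for all continuous data.
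\end{cor}

The results of \cite{CHR2} on the asymptotic Plateau problem under the SC condition therefore apply to these manifolds.

\section{A priori height and gradient estimates}

\subsection{Height estimate}
The flux condition controls a solution in a fixed ball by its values outside that ball. The argument is classical; compare \cite{Gi}.

\begin{lem}\label{height}
Assume \eqref{flux} and let $r_1>0$. There is a constant $C$ with the following property. Let $k>r_1$ and $\tau\in[0,1]$, and let $u\in C^2(\bar B_k)$ solve $\Q[u]=\tau nH$. If $|u|\le m$ in $\bar B_k\setminus B_{r_1}$, then $|u|\le m+C$ in $B_k$.
\end{lem}

\begin{proof}
There is $\ve>0$ such that $|\int_EnH\varrho|\le(1-\ve)P_\varrho(E)$ for all $E\subset B_{r_1}$. Otherwise there are sets $E_i\subset B_{r_1}$ for which the ratio of the two sides of \eqref{flux} tends to $1$. Their perimeters are bounded, and the isoperimetric inequality keeps their volumes away from $0$. A subsequence converges in $L^1$, and by lower semicontinuity of $P_\varrho$ the limit violates \eqref{flux}.

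For $s>m$ let $E_s=\{u>s\}\Subset B_{r_1}$. Test the equation with $(u-s)_+$ and use the coarea formula:
\[
\int_{E_s}\varrho\frac{|\nabla u|^2}{W}=-\tau\int_s^\infty\!\!\int_{E_{t}}nH\varrho\,dt\le(1-\ve)\int_{E_s}\varrho|\nabla u| .
\]
Since $|\nabla u|^2/W\ge|\nabla u|-1/\varrho$, we get $\ve\int_{E_s}\varrho|\nabla u|\le\vol E_s$. By the Sobolev and H\"older inequalities, $y(s)=\int(u-s)_+$ satisfies
\[
y\le C(\vol E_s)^{1+1/n}=C(-y')^{1+1/n}.
\]
Thus $y\le C$, and $(y^{1/(n+1)})'\le-c$ a.e.\ where $y>0$. Hence $y(m+C)=0$ for a suitable $C$. The same argument applies to $-u$.
\end{proof}

\subsection{Gradient estimates}
We quote two estimates for $C^3$ solutions of $\Q[u]=nH$ in a ball $B$. First, $|\nabla u|$ at the centre is bounded in terms of $\sup_B|u|$, $\|H\|_{C^1(B)}$, $\varrho|B$ and the geometry of $B$; see \cite[Theorem 1]{DLR} or \cite[Lemma 3.3]{CHHL}. Second, if $u\in C^1(\bar B)$, then $\sup_B|\nabla u|$ is bounded in terms of the same data and $\max_{\p B}|\nabla u|$; see \cite[Lemma 3.4]{CHHL}.

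\begin{lem}\label{grad}
Let $k>1$ and $\varphi_k\in C^\infty(\bar B_k)$, and suppose that $|H|<\Hc$ in $\bar B_k\setminus B_{k-1}$. Let $\tau\in[0,1]$, and let $u\in C^3(B_k)\cap C^2(\bar B_k)$ satisfy $\Q[u]=\tau nH$, $|u|\le m$, and $u=\tau\varphi_k$ on $\p B_k$. Then $|\nabla u|\le C$, with $C$ independent of $u$ and $\tau$.
\end{lem}

\begin{proof}
As $A\to\infty$, we have $\Q[\pm\tau\varphi_k+A(k-r)]\to-n\Hc$ uniformly in $\bar B_k\setminus B_{k-1}$ and in $\tau$. For large $A$, comparison gives $|u-\tau\varphi_k|\le A(k-r)$ in this annulus. This bounds $|\nabla u|$ on $\p B_k$, and the second quoted estimate applies.
\end{proof}

\section{Global barriers}

In this section and the next we assume the hypotheses of Theorem \ref{general}. We use the same $\beta$ for both gauges. We fix $r_1$ so large that all the assumed inequalities hold for $r\ge r_1$. In particular $|H|<\Hc$ there.

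Call a $C^2$ function $\Theta$ on $\{r\ge r_1\}$ \emph{admissible} if, for some constant $C_1$,
\begin{equation}\label{adm}
\begin{gathered}
|\nabla\Theta|\le C_1w,\qquad \Hess\Theta\le C_1w\Big(\Hess r+\frac{f'}f\,dr^2\Big),\\
\ang{\nabla\log\varrho,\nabla\Theta}\le C_1w\,n\Hc .
\end{gathered}
\end{equation}
No lower bound on $\Hess\Theta$ is required.

\begin{lem}\label{super}
If $\Theta$ is admissible and $A$ is large enough, then $\psi=\Theta+A\int_r^\infty\mu$ satisfies $\Q[\psi]<-n|H|$ in $\{r\ge r_1\}$.
\end{lem}

\begin{proof}
Put $\eta=C_1w/(A\mu)\le C_1/A$, and take $A$ so large that $\eta<(1-\beta)/8$. Since $-\mu'\le\beta\mu f'/f$, we have $|\nabla\psi+A\mu\nabla r|\le\eta A\mu$ and
\begin{equation}\label{hesspsi}
\Hess\psi\le-A\mu\Big((1-\eta)\Hess r-(\beta+\eta)\frac{f'}f\,dr^2\Big).
\end{equation}
The component of $\nabla\psi/W$ orthogonal to $\nabla r$ has length at most $2\eta$, and $4\eta^2\le\eta$. Since also $0\le\Hess r\le(\Delta r)g$, it follows that
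\[
\tr(\Pi\Hess r)\ge(1-\eta)\Delta r,\qquad \ang{\Pi\nabla r,\nabla r}\le1-S^2+\eta .
\]
Moreover,
\[
(2-S^2)\ang{\nabla\log\varrho,\nabla\psi}\le-A\mu\,(\p_r\log\varrho-2\eta\,n\Hc).
\]
Inserting these estimates in \eqref{nondiv} and using \eqref{hess}, we get
\[
W\Q[\psi]\le-A\mu\big(1-\beta(1-S^2)-7\eta\big)\,n\Hc .
\]
As $A\mu/W\ge(1-\eta)S$, this gives
\[
\Q[\psi]\le-\Big(1-\frac{8\eta}{1-\beta}\Big)\Gamma\,n\Hc,\qquad\text{where }\Gamma=S\big(1-\beta(1-S^2)\big).
\]
Let $x=\varrho|\nabla\psi|\ge A\varrho\mu/2$. Then $S^2=x^2/(1+x^2)$, and for large $A$
\[
\Gamma^{-2}=(1+x^{-2})\Big(1+\frac{\beta}{1-\beta+x^2}\Big)^2\le1+C(\beta)x^{-2}\le1+(\varrho\mu)^{-2}.
\]
For large $A$ we also have $8\eta/(1-\beta)<w/\mu$. The claim now follows from \eqref{Hgen}.
\end{proof}

\begin{lem}\label{global}
There is a constant $C$ with the following property. If $k>r_1$, $\tau\in[0,1]$, and $u\in C^2(\bar B_k)$ solves $\Q[u]=\tau nH$, then $|u|\le\max_{\p B_k}|u|+C$ in $\bar B_k\setminus B_{r_1}$.
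\end{lem}

\begin{proof}
Let $\zeta\ge1$ be smooth on $(r_1,\infty)$, equal to $(t-r_1)^{-1/2}$ near $r_1$ and to $1$ for $t\ge r_1+1$. Put $m=A\mu\zeta$ and $v=\int_r^\infty m$. For large $A$, Lemma \ref{super} with $\Theta=0$ gives $\Q[v]<-n|H|$ where $r\ge r_1+1$. Where $r_1<r\le r_1+1$ we use
\[
\Q[v]=-S\Big(n\Hc+(1-S^2)\Big(\p_r\log\varrho+\frac{m'}m\Big)\Big),\qquad S=\frac{\varrho m}{\sqrt{1+\varrho^2m^2}} .
\]
In this annulus $S\to1$ uniformly as $A\to\infty$, and $(1-S^2)|m'|/m\le|m'|/m^3\le C/A^2$. So $\Q[v]<-n|H|$ in all of $\{r>r_1\}$ for large $A$.

The maximum of $\pm u-v$ over $\bar B_k\setminus B_{r_1}$ is not attained on $\p B_{r_1}$, because $\p_rv=-\infty$ there. By comparison it is attained on $\p B_k$. Since $v$ is positive and bounded, the lemma follows.
\end{proof}

\section{Barrier at infinity}

Fix $\xi\in\pinf M$, and let $\theta(x)$ be the angle at $o$ between $\xi$ and $x$. This function is constant along rays from $o$, and $|\nabla\theta|\le1/f$ by the Rauch comparison theorem. The aim of this section is the following.

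\begin{prop}\label{angular}
After $r_1$ is increased if necessary, there is an admissible function $\Theta$ such that $\Theta-\theta\to0$ uniformly as $r\to\infty$.
\end{prop}

\subsection{Smoothing at one scale}
Let $Y$ be either $M$ or a warped product $M\times_{\tilde\varrho}\R$, where $\tilde\varrho$ is smooth and convex with minimum $\tilde\varrho(o)=1$. Then $Y$ is a Cartan-Hadamard manifold \cite{BO}. We regard functions on $M$ as functions on $Y$. In the second case such a function $v$ satisfies
\begin{equation}\label{lift}
\Hess_Yv=\Hess v+\ang{\nabla\log\tilde\varrho,\nabla v}\,\tilde\varrho^2dt^2 .
\end{equation}
In both cases $r$ is convex on $Y$. Let $1\le R<T$ and assume that
\begin{equation}\label{hessY}
\Hess_Yr\ge\frac{f'}f\,(g_Y-dr^2)\qquad\text{where }R\le r\le T .
\end{equation}
Put $\delta=f(R)/(2f'(R))$. Then $c\le\delta\le R/2$, because $1/t\le f'(t)/f(t)\le\sup a+1/t$. For $x,q\in Y$ with $r(q)\le R<r(x)<T$, define
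\[
e_q(x)=d_Y(x,q)-r(x)+R\ge0 .
\]

\begin{lem}\label{geod}
If $e_q(x)\le\delta$, then
\[
|\nabla e_q(x)|\le\frac{2f(R)}{f(r(x))}\qquad\text{and}\qquad|\theta(x)-\theta(q)|\le\frac2{f'(R)} .
\]
\end{lem}

\begin{proof}
Let $\gamma\colon[0,d]\to Y$ be the unit speed geodesic from $q$ to $x$. The function $y=r\circ\gamma$ is convex, and
\[
y(s)\ge r(x)-(d-s)\ge R+s-\delta>0 .
\]
Let $s_0$ be the last time at which $y=R$. On $[s_0,d]$ we have $y'\ge0$, and \eqref{hessY} gives $y''\ge(1-y'^2)f'(y)/f(y)$. Hence $f(y)^2(1-y'^2)$ is nonincreasing there, and
\[
|\nabla e_q(x)|^2=2\big(1-y'(d)\big)\le2\big(1-y'(d)^2\big)\le2f(R)^2/f(r(x))^2 .
\]

Next, $|(\theta\circ\gamma)'|\le\sqrt{1-y'^2}/f(y)$ a.e., and
\[
\int_0^d(1-y'^2)\le2\int_0^d(1-y')\le2e_q(x)\le2\delta .
\]
Since $f$ is increasing and convex, $f(y(s))\ge f(R)+f'(R)(s-\delta)=f'(R)(s+\delta)$. Thus $\int_0^df(y)^{-2}\le1/(\delta f'(R)^2)$. The second estimate follows from the Cauchy-Schwarz inequality.
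\end{proof}

\begin{lem}\label{scale}
Let $p\ge3$. Suppose that $e^p\ge\vol B_R$ if $Y=M$, and that $e^p\ge2T\int_{B_R}\tilde\varrho$ otherwise. Then there is a $C^2$ function $\Theta_R$ on $\{R<r<T\}\subset M$ such that
\begin{gather*}
|\Theta_R-\theta|\le\frac C{f'(R)},\qquad|\nabla\Theta_R|\le\frac C{f(r)},\\
\Hess_Y\Theta_R\le\frac C{f(R)}\Hess_Yr+\frac{Cpf'(R)}{f(r)^2}\,g_Y .
\end{gather*}
The constant $C$ depends only on $n$ and $\sup a$.
\end{lem}

\begin{proof}
Put $\lambda=pf'(R)$ and $z_q=(1-e_q/\delta)_+$, and define
\[
F(x)=\int_{\{q\in Y:\ r(q)\le R\}}e^{\lambda\theta(q)}z_q(x)^p\,d\vol_Y(q),\qquad\Theta_R=\frac1\lambda\log F .
\]
Since $p\ge3$, the function $F$ is $C^2$. In the warped case it is invariant under translations in $t$, so it is a function on $M$.

Fix $x$, and let $Z=\{q: r(q)\le R,\ z_q(x)>0\}$. We have $\vol_YZ\le e^p$. Indeed, in the warped case every $q\in Z$ has $d_Y(x,q)\le T$, and so $|t(q)-t(x)|\le T$ because $\tilde\varrho\ge1$. Let $q_0$ be the point with $r(q_0)=R-\delta/4$ on the radial segment that ends at $x$. The ball $B_Y(q_0,\delta/4)$ lies in $Z$, and $z_q(x)\ge1/2$ on it. Its volume is at least $c$, since $K_Y\le0$.

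Let $\nu$ be the measure $e^{\lambda\theta(q)}d\vol_Y(q)$ on $Z$. By Lemma \ref{geod}, $\lambda|\theta(q)-\theta(x)|\le2p$ on $Z$. Therefore
\[
e^{\lambda\theta(x)-Cp}\le F(x)\le\nu(Z)\le e^{\lambda\theta(x)+Cp}.
\]
This proves the first estimate. By H\"older's inequality it also gives
\[
\int z_q^{p-i}\,d\nu\le F\cdot\big(\nu(Z)/F\big)^{i/p}\le CF,\qquad i=1,2 .
\]

The distance function $d_Y(\cdot,q)$ is convex, so $-\Hess_Ye_q\le\Hess_Yr$. Together with Lemma \ref{geod}, this yields
\[
|\nabla F|\le\frac p\delta\int z_q^{p-1}|\nabla e_q|\,d\nu\le CF\,\frac p\delta\,\frac{f(R)}{f(r)}
\]
and
\begin{align*}
\Hess_YF&=\int\Big(-\frac p\delta z_q^{p-1}\Hess_Ye_q+\frac{p(p-1)}{\delta^2}z_q^{p-2}\,de_q^2\Big)d\nu\\
&\le CF\Big(\frac p\delta\Hess_Yr+\frac{p^2}{\delta^2}\frac{f(R)^2}{f(r)^2}\,g_Y\Big).
\end{align*}
Now divide by $\lambda F$, and use $\Hess_Y\log F\le F^{-1}\Hess_YF$ and $\delta f'(R)=f(R)/2$.
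\end{proof}

\subsection{Construction of a barrier}

\begin{proof}[Proof of Proposition \ref{angular}]
For large integers $j$ choose $t_j$ with $w(t_j)=e^{-j}$. Put $R_j=R(t_j)<t_j$, so that $f(R_j)=e^j$. We shall apply Lemma \ref{scale} with $R=R_j$, $T=t_{j+2}$ and an exponent $p$ such that
\begin{equation}\label{pchoice}
pf'(R_j)\le Cw(t_j)f(t_j)f'(t_j).
\end{equation}
Call the resulting function $\Theta_j$. All constants below are independent of $j$. In the shell $t_j\le r<t_{j+2}$ we have $e^{-j-2}\le w\le e^{-j}$, and $ff'$ is increasing. So the lemma and \eqref{hessY} give
\begin{equation}\label{shell}
|\nabla\Theta_j|\le\frac Cf\le Cw,\qquad\Hess_Y\Theta_j\le Cw\Big(\Hess_Yr+\frac{f'}f\,dr^2\Big)
\end{equation}
in this shell. We now choose $Y$ and $p$, and verify the third inequality of \eqref{adm} for $\Theta_j$.

\emph{Case} (a). Take $Y=M$ and $p=\log\vol B_{R_j}$. Then \eqref{pchoice} holds by assumption, and $\ang{\nabla\log\varrho,\nabla\Theta_j}\le C|\nabla\log\varrho|/f\le Cw\Hc$.

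\emph{Case} (b). Put $k=2T^2\sup_{t\ge1}f'(t)/f(t)\ge1$, and in $B_{2T}$ define
\[
\tilde\varrho_0=\Big(\frac{\varrho^2}{1-r^2/(4T^2)}\Big)^k .
\]
This function is convex. Indeed, for $x,y>0$ the function $x^2/y$ is convex, increasing in $x$ and decreasing in $y$, while $\varrho$ is convex and the denominator is concave.

We extend $\tilde\varrho_0|B_T$ to a smooth convex function $\tilde\varrho$ on $M$ as follows. Multiply $\tilde\varrho_0$ by a cut-off function that equals $1$ in $B_{4T/3}$ and is supported in $B_{5T/3}$. Then add a large multiple of $\kappa(r^2)$, where $\kappa$ is smooth and convex, vanishes on $[0,T^2]$, and has $\kappa'>0$ on $(T^2,\infty)$. The point $o$ is a critical point of $\tilde\varrho$, hence a minimum point. Take $Y=M\times_{\tilde\varrho}\R$.

In $B_T$ we have
\[
\log\tilde\varrho=k\big(2\log\varrho+b(r)\big),\qquad\text{where }\ \frac r{2T^2}\le b'(r)\le\frac1T .
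\]
Hence $\p_r\log\tilde\varrho\ge f'/f$ for $1\le r\le T$, and \eqref{hessY} follows from \eqref{hess} and \eqref{lift}.

By convexity, $\varrho(\exp_qv)\ge\varrho(q)$ whenever $\ang{v,\nabla\varrho}\ge0$. Since $\exp_q$ does not decrease volume, $\max_{\bar B_R}\varrho\le CV(R+1)$. Also $Tw(T)\le\int_0^\infty w$, so $T\le Cf(R_j)$. It follows that
\[
\log\Big(2T\int_{B_{R_j}}\tilde\varrho\Big)\le Cf(R_j)^2\log V(R_j+1).
\]
We take the right-hand side as $p$. Then \eqref{pchoice} holds by assumption.

By \eqref{lift}, the horizontal part of the Hessian estimate in \eqref{shell} is the second inequality of \eqref{adm}. The vertical part reads $\ang{\nabla\log\tilde\varrho,\nabla\Theta_j}\le Cw\,\p_r\log\tilde\varrho$. Dividing by $k$, and using $b'\le1/r\le n\Hc$, we obtain
\[
2\ang{\nabla\log\varrho,\nabla\Theta_j}\le Cw(2\p_r\log\varrho+b')+b'|\nabla\Theta_j|\le Cw\Hc .
\]

Thus in both cases $\Theta_j$ satisfies \eqref{adm} in its shell. It remains to join these functions. Let $I=[t_{j+1},t_{j+2}]$. Since
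\[
1=\int_I(-w'/w)\le|I|/\ell(t_{j+1})
\]
and $\ell$ is $1$-Lipschitz, we have $\ell\le2|I|$ on $I$. Hence there is a smooth $\chi\colon I\to[0,1]$, equal to $0$ near the left endpoint and to $1$ near the right one, with $|\chi'|\le C/\ell$ and $|\chi''|\le C/\ell^2$. For $r\in I$ define
\[
\Theta=(1-\chi(r))\Theta_j+\chi(r)\Theta_{j+1}.
\]
The difference $D=\Theta_{j+1}-\Theta_j$ satisfies $|\nabla D|\le Cw$ and
\[
|D|\le\frac C{f'(R_j)}=C\frac{f(R_j)}{f'(R_j)}e^{-j}\le C\ell w .
\]
So the only term of $\nabla\Theta$ that contains a derivative of $\chi$, namely $\chi'D\nabla r$, is radial and has length at most $Cw$. The corresponding terms of $\Hess\Theta$ are
\[
\chi'D\Hess r+\chi''D\,dr^2+\chi'(dr\otimes dD+dD\otimes dr)\le Cw\Big(\Hess r+\frac1\ell\,g\Big).
\]
Since $1/\ell\le f'/f$, it follows from \eqref{hess} that $\Theta$ is admissible. Finally, $|\Theta-\theta|\le C/f'(R_j)$ for $r\in I$, and this tends to $0$.
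\end{proof}

\section{Solving the asymptotic Dirichlet problem}

\begin{proof}[Proof of Theorem \ref{general}]
We have seen that \eqref{flux} is necessary. Uniqueness follows from the maximum principle, because the difference of two solutions satisfies a linear elliptic equation without zeroth order term.

Assume \eqref{flux}. Identify $\p B_k$ with $\pinf M$ along rays from $o$. For integers $k>r_1+1$ choose $\varphi_k\in C^\infty(\bar B_k)$ with $|\varphi_k-\varphi|\le1/k$ on $\p B_k$, and consider the problems
\[
\Q[u]=\tau nH\ \text{ in }B_k,\qquad u=\tau\varphi_k\ \text{ on }\p B_k,\qquad\tau\in[0,1].
\]
By Lemmas \ref{global} and \ref{height}, their solutions are bounded by a constant $m$ independent of $k$ and $\tau$. Lemma \ref{grad} bounds their gradients for each fixed $k$. The H\"older gradient estimate and the Schauder estimates \cite[Chapters 6 and 13]{GT} then give $C^{2,\alpha}(\bar B_k)$ bounds. The linearized operator has no zeroth order term, and $u=0$ solves the problem for $\tau=0$. So the continuity method gives a solution $u_k$ for $\tau=1$. By the interior gradient estimate and elliptic regularity, a subsequence of $(u_k)$ converges in $C^2_{\rm loc}(M)$ to a solution $u$ of $\Q[u]=nH$.

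Fix $\xi\in\pinf M$ and $\ve>0$. Choose $L>0$ such that $|\varphi-\varphi(\xi)|\le\ve+L\theta$ on $\pinf M$. Let $\Theta$ be given by Proposition \ref{angular}, and put
\[
\psi=L\Theta+A\int_r^\infty\mu .
\]
Take $A$ so large that Lemma \ref{super} applies and that $\psi\ge m+|\varphi(\xi)|$ on $\p B_{r_1}$. For large $k$ we have $|u_k-\varphi(\xi)|\le2\ve+\psi$ on both boundary components of $B_k\setminus\bar B_{r_1}$. By comparison this inequality holds in the whole annulus, and hence it holds for $u$ in $\{r\ge r_1\}$. Since $\psi(x)\to0$ as $x\to\xi$ and $\ve$ is arbitrary, $u(x)\to\varphi(\xi)$.
\end{proof}

For the next two proofs we note that \eqref{Hsimple} implies \eqref{Hgen} for any gauge $w\ge w_0$ and $\mu=Kw$, if $K$ is large. We may assume $\sigma>0$. The function
\[
s\mapsto\frac{(K-1)s}{\sqrt{1+K^2s^2}}
\]
is increasing and concave, vanishes at $0$, and exceeds $\sigma$ at $s=\sigma$ for large $K$. It is therefore at least $\min\{\sigma,s\}$.

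\begin{proof}[Proof of Theorem \ref{main}]
We may choose $a$ with $a(t)=1$ for large $t$. Then $f(t)$ and $f'(t)$ are comparable to $e^t$ for $t\ge1$, and $\ell$ is bounded by a constant $\ell_0$. For large $s$ put
\[
\Lambda(s)=2s+\log\log V(s+1).
\]
Condition (b) holds for a gauge $w$ as soon as $\Lambda(R(t))\le t$ for large $t$, that is, $w\ge1/(f\circ\Lambda^{-1})$.

Define $w_1=w_0+1/(f\circ\Lambda^{-1})$ for large $t$, and extend it to $\R$ by a constant so that it is continuous. It is nonincreasing. It is integrable at $+\infty$ because, by \eqref{growth},
\[
\int^\infty e^{-\Lambda^{-1}(t)}dt=\int^\infty e^{-s}\,d\Lambda(s)\le\int^\infty e^{-s}\Lambda(s)\,ds<\infty .
\]
With $\kappa=1/(2\ell_0)$, let $w(t)=\kappa\int_0^\infty e^{-\kappa s}w_1(t-s)\,ds$. Then $w\ge w_1$, $w$ is integrable on $[0,\infty)$, and $w'=\kappa(w_1-w)\in[-\kappa w,0]$. So $w$ is a gauge, and Theorem \ref{general} applies.
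\end{proof}

\begin{proof}[Proof of Corollary \ref{poly}]
Fix $\phi'\in(1,\phi)$. By Riccati comparison, $tf'(t)/f(t)\ge\phi'$ for large $t$. Hence $\ell(t)\le t/\phi'$ for large $t$, and $w(t)=(1+t)^{-1-\ve}$ is a gauge when $0<\ve<\min\{\delta,\phi'-1\}$. It remains to check the volume bound in (a).

In case (i), the function $t^{-1-\ve}f(t)$ is eventually increasing and $R<r$. So
\[
f'(R)\log\vol B_R\le f'(R)R^{-1-\ve}f(R)\le f'(r)r^{-1-\ve}f(r).
\]
In case (ii), $f(t)$ and $tf'(t)$ are comparable to $t^\phi$, and $R$ is comparable to $r^{(1+\ve)/\phi}$. The required bound becomes
\[
\log\vol B_R\le CR^{\gamma},\qquad\gamma=\frac{\phi(2\phi-2-\ve)}{1+\ve}-(\phi-1).
\]
It holds for small $\ve$, since $\gamma\to(2\phi-1)(\phi-1)$ as $\ve\to0$.
\end{proof}

\begin{rem}\label{contains}
We check that the hypotheses of \cite[Theorems 2.3 and 2.4]{CHHL} imply those of Corollary \ref{poly}(i), together with \eqref{flux}.

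There it is assumed that $-b(r)^2\le K_M\le-a(r)^2$, that $a$ is bounded, and that $a(t)\ge C_1/t$ and $b(t)=o(f'(t)t^{-1-C_4})$ for large $t$. Define $\phi>1$ by $\phi(\phi-1)=C_1^2$. For small $\delta>0$ we have $b\le\bar b:=Cf'(t)t^{-1-\delta}$ on $[1,\infty)$. Since $f'$ is nondecreasing, $y=\bar b+1/t$ satisfies $y'+y^2\ge\bar b^2$. With $C$ large, Riccati comparison gives $\Delta r\le(n-1)y(r)$ for $r\ge1$. Since $tf'/f\ge\phi'>1+\delta$ for large $t$, we obtain
\[
\log\vol B_t\le C\log t+C\int_1^tf'(s)s^{-1-\delta}ds\le Ct^{-1-\delta}f(t).
\]
The assumptions of \cite[Lemma 5.5]{CHHL}, which are imposed in both theorems, give
\[
|\nabla\varrho|=o(r^{-1-\delta}f\,\p_r\varrho),\qquad|H|\le\min\{r^{-\delta},C\varrho\,r^{-1-\delta}\}\Hc
\]
for some $\delta>0$. Decreasing $\delta$ absorbs the constants.

Finally, the global bound on $H$ in their Theorem 2.3 implies $|H|<\Hc$. The bound in their Theorem 2.4 gives a function $v$ with $\Q[v]\le-n|H|$, by \cite[Lemma 4.3]{CHHL}. So \eqref{flux} holds in both cases.
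\end{rem}

\begin{proof}[Proof of Corollary \ref{SC}]
In all three cases the hypotheses of Theorem \ref{general} hold. Let $\psi=L\Theta+A\int_r^\infty\mu$ with $A$ large. The trace of \eqref{hesspsi} gives $\Delta\psi<0$. So the proof of Theorem \ref{general} applies to harmonic functions $u_k$ as well.

Now take $L=1$. A unit vector $e\perp\nabla\psi$ satisfies $|dr(e)|\le\eta$. Hence $\Hess\psi(e,e)<0$ for large $A$, by \eqref{hesspsi} and \eqref{hess}. We may also assume that $\psi>1$ on $\p B_{r_1}$. For $0<s<1$ let $\Omega=\{r>r_1,\ \psi<s\}$. Since $\p_r\psi<0$, the set $\Omega$ has $C^2$ boundary and $M\setminus\Omega$ is star-shaped about $o$. Being closed, connected and locally convex, $M\setminus\Omega$ is convex. Finally, $\pinf\Omega$ lies between the subsets $\{\theta<s\}$ and $\{\theta\le s\}$ of $\pinf M$.
\end{proof}

\section{Non-existence result}

In this section we prove Theorem \ref{sharp}. The idea of a convex warping function on $\HH^2$ whose gradient drifts sideways comes from the examples of Ancona \cite{An} and Borb\'ely \cite{Bo2}. The construction below realizes it at the critical rate of growth.

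\subsection{The warping function}
Let $(r,\theta)$ be polar coordinates on $\HH^2$. For large $t$ put
\[
\gamma(t)=\exp\big(-h^{-1}(100t)\big).
\]
Then $\gamma$ decreases to $0$ and $\gamma'/\gamma\to0$, so $\gamma(t)\ge e^{-t/4}$ for large $t$. Moreover,
\[
\int^\infty\gamma=\frac1{100}\int^\infty e^{-s}h'(s)\,ds=\infty .
\]
We can therefore choose disjoint intervals $[a_m,b_m]$, tending to infinity, such that
\[
\int_{a_m}^{b_m}\gamma=8,\qquad\log\frac1{\gamma(a_{m+1})}>b_m,\qquad\gamma(a_1)\le\frac12 .
\]
For $t\in[a_m,b_m]$ put $\vartheta(t)=\frac18\int_{a_m}^t\gamma\in[0,1]$ and
\[
L_t=\sinh r\,\cos\big(\theta-\vartheta(t)-\gamma(t)\big)-\cosh r\,\cos\gamma(t).
\]
In the hyperboloid model $L_t$ is a linear function, so $\Hess L_t=L_t\,g$. Also $|L_t|+|\nabla L_t|+|\p_tL_t|\le Ce^r$. Since $\cot(\gamma/2)\ge1/\gamma$,
\begin{equation}\label{supp}
L_t>0\quad\Longrightarrow\quad\vartheta(t)<\theta<\vartheta(t)+2\gamma(t)\ \ \text{and}\ \ r>\log\frac1{\gamma(t)} .
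\end{equation}

Let $\chi(x)=xe^{-1/x}$ for $x>0$ and $\chi(x)=0$ for $x\le0$. This function is smooth and convex, with $0\le\chi'\le1$ and $\chi\le x\chi'$. Let $t_j=\frac13\log j$, let $\mathcal J$ be the set of integers $j$ with $t_j\in\bigcup_m[a_m,b_m]$, and define
\[
\varrho=\cosh r+\sum_{j\in\mathcal J}j!\,\chi(jL_{t_j}).
\]
By \eqref{supp} the sum is locally finite and vanishes near $o$. Each term $v$ satisfies $\Hess v\ge vg$, so $\Hess\varrho\ge\varrho g$. Integration along rays from $o$ then gives
\begin{equation}\label{rhoprop}
\p_r\varrho\ge\varrho\tanh r,\qquad|\nabla\varrho|^2\ge\varrho^2-1 .
\end{equation}

We next estimate the growth of $\varrho$. By \eqref{supp}, only indices $j\le N:=e^{3h(r)/100}$ contribute at radius $r$. So $\log\varrho\le r+CN^2$. Since $h(r)/r\to\infty$, we get $\log\log V(t)\le h(t)$ for large $t$.

For $x>0$ we have $(1+x)\chi'+\chi''\le C(1+x^{-4})\chi$. For $A\ge3$, by treating the cases $x\ge1/(2\log A)$ and $x<1/(2\log A)$ separately, we find
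\[
A(1+x^{-4})\chi\le C(\log A)^4A\chi+C .
\]
Apply this with $A=j!$, use $\log j!\le j^2$, and sum over $j\le N$. The result is
\begin{equation}\label{rhoder}
|\nabla\varrho|+\|\Hess\varrho\|\le Ce^{2r}N^{11}\varrho\le Ce^{2r+h(r)/3}\varrho .
\end{equation}

\subsection{A supersolution}
Fix a large $m$. Constants will not depend on $m$. Let $\tau\colon[0,1]\to[a_m,b_m]$ be the inverse of $\vartheta$. Put $r_m=a_m+2$ and
\[
y=r-\tau(\theta),\qquad D_m=\{r>r_m,\ 0<\theta<1,\ y<0\}.
\]
The domain $D_m$ is bounded. At each of its boundary points we have $r=r_m$, $y=0$ or $\theta=1$.

\begin{lem}\label{drift}
For large $m$, at the points of $\bar D_m$ where $y\ge-1$,
\[
|\nabla y|+\|\Hess y\|\le C\qquad\text{and}\qquad\ang{\nabla\log\varrho,\nabla y}\le-ce^r .
\]
\end{lem}

\begin{proof}
Let $x=(r,\vartheta(t))$ be such a point, so that $t-1\le r\le t$. At $x$ we have $\tau'=8/\gamma(t)$, $|\tau''|\le C\gamma(t)^{-2}$, and $|\nabla\theta|+\|\Hess\theta\|\le Ce^{-r}$. Since $\gamma(t)\ge e^{-t/4}$, the first estimate follows.

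By \eqref{supp} and the choice of the intervals, the terms of $\varrho$ with $t_j\ge t$ vanish at $x$ together with their derivatives. For $s\in[t-1,t]$ put $\omega=\vartheta(t)-\vartheta(s)\in[0,\gamma(s)/8]$. At $x$,
\begin{align*}
\p_\theta L_s&=\sinh r\,\sin(\gamma(s)-\omega)\ge\tfrac12\gamma(t)\sinh r,\\
\p_rL_s&=L_s\tanh r+\frac{\cos(\gamma(s)-\omega)}{\cosh r}.
\end{align*}
Consequently
\begin{equation}\label{Ly}
\ang{\nabla L_s,\nabla y}=\p_rL_s-\frac{8\,\p_\theta L_s}{\gamma(t)\sinh^2r}\le(L_s)_+-\frac3{\sinh r}.
\end{equation}

If $s\in[t-1,t-\frac12]$, then $\omega\ge\gamma(t)/16$, and so $L_s(x)\ge c\gamma(t)^2\sinh r-1\ge1$. Let $J$ be the largest index in $\mathcal J$ with $JL_{t_J}(x)\ge1$. It follows that $t-1\le t_J<t$. In particular, $J$ is comparable to $e^{3r}$.

For $s=\min\{t_{J+1},t\}$ we have $L_s(x)\le1/J$ and $s-t_J\le1/J$. Hence $L_{t_J}(x)\le Ce^r/J\le Ce^{-2r}$. For $j>J$ we have $L_{t_j}(x)<1/j$. So every $j\ge J$ that contributes at $x$ satisfies $0<L_{t_j}\le Ce^{-2r}$, and then $\ang{\nabla L_{t_j},\nabla y}\le-e^{-r}$ by \eqref{Ly}.

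Put
\[
\Sigma=\sum_{j\in\mathcal J,\ j\ge J}j\cdot j!\,\chi'(jL_{t_j}(x))\ge\chi'(1)\,J\cdot J! .
\]
The terms with $j\ge J$ contribute at most $-e^{-r}\Sigma$ to $\ang{\nabla\varrho,\nabla y}$. Since $\chi\le x\chi'$, they contribute at most $Ce^{-2r}\Sigma$ to $\varrho$. The remaining terms, including $\cosh r$, contribute to each of these quantities at most
\[
Ce^r\Big(1+\sum_{j<J}j\cdot j!\Big)=Ce^rJ!\le Ce^{-2r}\Sigma .
\]
Thus $\ang{\nabla\varrho,\nabla y}\le-\frac12e^{-r}\Sigma$ and $\varrho\le Ce^{-2r}\Sigma$, which proves the lemma.
\end{proof}

Define $v=E+z^3$ on $\bar D_m$, where $E=e^{-(r-r_m)/2}$ and $z=(1+y)_+$. Consider any operator of the form
\[
\mathcal Lv=\tr(\Pi\Hess v)+\kappa\ang{\nabla\log\varrho,\nabla v},\qquad0\le\Pi\le I,\quad\kappa\ge1 .
\]
We have $\Hess E\le\frac14E\,dr^2$, so \eqref{rhoprop} gives $\mathcal LE\le-E/8$. By Lemma \ref{drift}, $\mathcal L(z^3)\le Cz-ce^rz^2\le Ce^{-r}$. Since $E\ge e^{-r/2}$, we conclude that for large $m$
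\begin{equation}\label{Lv}
\mathcal Lv<0\quad\text{in }\bar D_m .
\end{equation}
Moreover, $v\ge1$ where $r=r_m$ or $y=0$. The point $x_m=(r_m+4,\vartheta(r_m+5))$ lies in $D_m$ and has $v(x_m)=e^{-2}$. As $m\to\infty$, it tends to the endpoint $\xi$ of the ray $\theta=0$.

\subsection{Proof of Theorem \ref{sharp}}
(i) Choose a continuous $\varphi\colon\pinf\HH^2\to[0,1]$ that equals $1$ at $\xi$ and $0$ at the endpoint of the ray $\theta=1$. Suppose that $u$ solves \eqref{ADP} with $H=0$. Then $0\le u\le1$ by the maximum principle, and
\[
\ve_m=\sup\{u:\theta=1,\ r\ge r_m\}\to0 .
\]
We have $u\le v+\ve_m$ on $\p D_m$, and $\Q[v]<0$ by \eqref{nondiv} and \eqref{Lv}. By comparison, $u(x_m)\le e^{-2}+\ve_m$. This contradicts $u(x_m)\to1$.

(ii) Let $P=\HH^2\times_\varrho F$, where $F=\HH^{n-2}$ (so $F=\R$ if $n=3$), and fix a base point $(o,o')$. By the curvature formula for warped products \cite{BO}, every sectional curvature of $P$ is a convex combination of $-1$, of numbers $-\Hess\varrho(e,e)/\varrho$ with $|e|=1$, and, if $n\ge4$, of $-(1+|\nabla\varrho|^2)/\varrho^2$. So $K_P\le-1$, by $\Hess\varrho\ge\varrho g$ and \eqref{rhoprop}. By \eqref{rhoder}, $K_P\ge-Ce^{4r+2h(r)/3}$. The distance $d$ to the base point is at least $r$, so $K_P\ge-e^{h(d)}$ for large $d$.

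The slice $\HH^2\times\{o'\}$ is totally geodesic. We may therefore regard $\xi$ as a point of $\pinf P$, and $(x_m,o')\to\xi$. Let $Z\subset\pinf P$ be the closed set of limit points of $\{\theta=1\}\times F$. We claim that $\xi\notin Z$.

The function $r$ is convex on $P$. So $r\ge s/2$ along every unit speed ray from the base point whose direction is close to that of $\xi$. Along such a ray $|d\theta/ds|\le1/\sinh(s/2)$, which is integrable at infinity. By continuous dependence on the initial direction over a long bounded time interval, $|\theta|<1/2$ in a truncated cone about $\xi$. This proves the claim.

Choose a continuous $\varphi\colon\pinf P\to[0,1]$ with $\varphi(\xi)=1$ and $\varphi|Z=0$. Suppose that $u\in C^2(P)\cap C(\bar P)$ solves the Laplace equation or the minimal graph equation with these boundary values. Again $0\le u\le1$, and the supremum $\ve_m$ of $u$ over $\{\theta=1,\ r\ge r_m\}\times F$ tends to $0$.

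Regard $v$ as a function on $\bar D_m\times F$. Each of the two operators, applied to $v$, is a positive multiple of some $\mathcal Lv$ with $\kappa=n-2$. By \eqref{Lv} it is negative, uniformly on $\bar D_m\times F$. The function $G=\sqrt{1+d_F(o',\cdot)^2}$ is proper on this set and has bounded gradient and Hessian there. So $v+\ve G$ is a strict supersolution for small $\ve>0$, and $u-v-\ve G$ attains its maximum on $\p D_m\times F$. Letting $\ve\to0$ gives $u(x_m,o')\le e^{-2}+\ve_m$, which contradicts $u(x_m,o')\to1$. \qed

\begin{thebibliography}{99}

\bibitem{An} A. Ancona, \emph{Convexity at infinity and Brownian motion on manifolds with unbounded negative curvature}, Rev. Mat. Iberoam. 10 (1994), 189--220.

\bibitem{And} M. T. Anderson, \emph{The Dirichlet problem at infinity for manifolds of negative curvature}, J. Differential Geom. 18 (1983), 701--721.

\bibitem{AS} M. T. Anderson and R. Schoen, \emph{Positive harmonic functions on complete manifolds of negative curvature}, Ann. of Math. 121 (1985), 429--461.

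\bibitem{BO} R. L. Bishop and B. O'Neill, \emph{Manifolds of negative curvature}, Trans. Amer. Math. Soc. 145 (1969), 1--49.

\bibitem{Bo1} A. Borb\'ely, \emph{A note on the Dirichlet problem at infinity for manifolds of negative curvature}, Proc. Amer. Math. Soc. 114 (1992), 865--872.

\bibitem{Bo2} A. Borb\'ely, \emph{The nonsolvability of the Dirichlet problem on negatively curved manifolds}, Differential Geom. Appl. 8 (1998), 217--237.

\bibitem{CHHL} J.-B. Casteras, E. Heinonen, I. Holopainen and J. Lira, \emph{Asymptotic Dirichlet problems in warped products}, arXiv:1801.04210. Statement numbers refer to the arXiv version.

\bibitem{CHR1} J.-B. Casteras, I. Holopainen and J. B. Ripoll, \emph{On the asymptotic Dirichlet problem for the minimal hypersurface equation in a Hadamard manifold}, arXiv:1311.5693.

\bibitem{CHR2} J.-B. Casteras, I. Holopainen and J. B. Ripoll, \emph{Convexity at infinity in Cartan-Hadamard manifolds and applications to the asymptotic Dirichlet and Plateau problems}, arXiv:1507.07311.

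\bibitem{DHL} M. Dajczer, P. A. Hinojosa and J. H. de Lira, \emph{Killing graphs with prescribed mean curvature}, Calc. Var. Partial Differential Equations 33 (2008), 231--248.

\bibitem{DLR} M. Dajczer, J. H. de Lira and J. Ripoll, \emph{An interior gradient estimate for the mean curvature equation of Killing graphs and applications}, arXiv:1206.2900.

\bibitem{FLS} C. Fernandes, J. de Lira and M. Soares, \emph{Mean curvature flow of graphs with asymptotic Dirichlet conditions in Cartan-Hadamard manifolds}, arXiv:2603.12548.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{Gi} E. Giusti, \emph{On the equation of surfaces of prescribed mean curvature. Existence and uniqueness without boundary conditions}, Invent. Math. 46 (1978), 111--137.

\bibitem{He} E. Heinonen, \emph{Survey on the asymptotic Dirichlet problem for the minimal surface equation}, arXiv:1909.08437.

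\bibitem{HR} I. Holopainen and J. B. Ripoll, \emph{Nonsolvability of the asymptotic Dirichlet problem for some quasilinear elliptic PDEs on Hadamard manifolds}, Rev. Mat. Iberoam. 31 (2015), 1107--1129.

\bibitem{HV} I. Holopainen and A. V\"ah\"akangas, \emph{Asymptotic Dirichlet problem on negatively curved spaces}, J. Analysis 15 (2007), 63--110.

\bibitem{Hsu} E. P. Hsu, \emph{Brownian motion and Dirichlet problems at infinity}, Ann. Probab. 31 (2003), 1305--1319.

\bibitem{RT} J. Ripoll and M. Telichevesky, \emph{Regularity at infinity of Hadamard manifolds with respect to some elliptic operators and applications to asymptotic Dirichlet problems}, Trans. Amer. Math. Soc. 367 (2015), 1523--1541.

\bibitem{Su} D. Sullivan, \emph{The Dirichlet problem at infinity for a negatively curved manifold}, J. Differential Geom. 18 (1983), 723--732.

\end{thebibliography}

\end{document}
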